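\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}

\newtheorem{prop}{Proposition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dS}{\mathbb{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\e}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\us}{u^*}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\numberwithin{equation}{section}

\begin{document}

\title[Nonexistence of entire convex solutions]
{Nonexistence of entire convex solutions to the Monge--Amp\`ere equation with positive right hand side}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In every dimension $n\geq2$ we construct a smooth positive function $f$ for which $\det D^2u=f$ has no convex solution on $\R^n$. Equivalently, the Minkowski problem for hypersurfaces whose Gauss map image is an open hemisphere is not always solvable. The function $f$ can be kept below any prescribed superpolynomial rate of growth, and every right hand side comparable to $f$ is also unsolvable. In the other direction, an entire solution exists whenever $f$ is invariant under an irreducible subgroup of $O(n)$. In the plane this symmetry condition is optimal.
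\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a positive function on $\R^n$, $n\geq2$. This paper concerns the equation
\be\label{MA}
\det D^2u=f\quad\text{in $\R^n$}.
\ee
By an entire solution we mean a convex function $u:\R^n\to\R$ whose Monge--Amp\`ere measure
\[\mu_u(E)=|\p u(E)|\]
equals $f\,dz$. Here $\p u$ is the subdifferential and $|\cdot|$ is Lebesgue measure. No behavior at infinity is prescribed.

J\"orgens \cite{J}, Calabi \cite{Cal} and Pogorelov \cite{P72} proved that for $f\equiv1$ the entire solutions are quadratic polynomials. We refer to \cite{Moo} for a survey, and to Zhou--Zhu \cite{ZZ} for the recent extension to $k$-Hessian equations. Thus \eqref{MA} may have very few solutions. The Poisson equation, on the other hand, is solvable on $\R^n$ for every smooth right hand side. This raises a basic question: does \eqref{MA} have an entire solution for every smooth positive $f$?

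Affirmative answers are known under restrictions at infinity. When $f$ is integrable, solutions with prescribed asymptotic cone are given by the Aleksandrov--Bakelman theory \cite{Bak}. Chou--Wang \cite{CW96} obtained infinitely many entire solutions when $f$ lies between two positive constants. Caffarelli--Li \cite{CL03, CL04} classified the solutions when $f-1$ has compact support and when $f$ is periodic, and Bao--Xiong--Zhou \cite{BXZ} constructed solutions with prescribed asymptotics. Jian--Wang \cite{JW} allowed $f$ to vanish and to grow polynomially, under a doubling condition on the measure $f\,dz$. In geometric terms, \eqref{MA} is the Minkowski problem for noncompact convex hypersurfaces whose normals fill a hemisphere. The noncompact Minkowski problem was studied under growth conditions by Pogorelov \cite{P80} and Chou--Wang \cite{CW95}. To our knowledge, the question for general $f$ has remained open, even for $n=2$.

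\subsection{Main result}
We answer the question in the negative.

\begin{theo}\label{th1}
Let $n\geq2$, and let $\omega:[0,\infty)\to(0,\infty)$ be continuous with $r^{-m}\omega(r)\to\infty$ as $r\to\infty$, for every $m$. There is $f\in C^\infty(\R^n)$, even in each coordinate, with
\[0<f(z)\leq\omega(|z|),\]
such that \eqref{MA} has no entire solution. More generally, there is no convex $u:\R^n\to\R$ satisfying
\be\label{comp}
\Theta^{-1}f\,dz\leq\mu_u\leq\Theta f\,dz
\ee
with a constant $\Theta\geq1$. If $n=2$ and $\omega\geq2$, one can also arrange that $f\geq1$.
\end{theo}

For $n=2$, a $C^2$ solution of \eqref{MA} is convex or concave, so for this $f$ there is no $C^2$ solution of any kind. The last assertion shows that the upper bound in \cite{CW96} cannot be removed. Through the Gauss map we obtain the following consequence, in which $\dS^n_-$ is the open lower hemisphere.

\begin{coro}\label{cor1}
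For every $n\geq2$ there is a positive function $K\in C^\infty(\dS^n_-)$ with the following property. No $C^2$ hypersurface of $\R^{n+1}$ with positive principal curvatures, complete or not, has a Gauss map $\nu$ which is a diffeomorphism onto $\dS^n_-$ and Gauss curvature equal to $K(\nu)$.
\end{coro}

The function in Theorem \ref{th1} is invariant under the coordinate reflections. A little more symmetry restores existence, with no condition at infinity.

\begin{theo}\label{th2}
Let $n\geq2$ and let $\Gamma\subset O(n)$ be a subgroup acting irreducibly on $\R^n$. Then \eqref{MA} has a smooth entire solution for every smooth, positive, $\Gamma$-invariant $f$. When $n=2$, no reducible subgroup has this property.
\end{theo}

\subsection{Idea of the proof}
The obvious way to attack \eqref{MA} is to solve Dirichlet problems on larger and larger convex domains and pass to a limit. The solutions may degenerate by becoming very steep on one side of a hyperplane. To prove Theorem \ref{th1} we must force such a degeneration for every choice of boundary data.

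Our point of view has a parallel in the work of Wang--Xiao \cite{WX} on entire spacelike hypersurfaces of constant $\sigma_k$ curvature. Following Li \cite{Li}, they replace the entire graph by its Legendre transform $\us$. This function lives on the Gauss map image, and they control the graph by working on convex subsets of that image. We use the same change of variables to produce an obstruction. The sublevel sets of $\us$ are convex bodies in the Gauss map image, and the equation bounds their volume by an integral of $f$. Hence slopes which occur at different points of the graph cannot span too large a convex hull.

Consider first the model $n=2$, $f=f(y)$. It has the solutions $u=\frac\lambda2x^2+\frac1\lambda\Psi(y)$, where $\Psi''=f$. Concentrating a large mass along the two lines $y=\pm d$ makes $u$ very steep beyond these lines, but has no effect on its growth along the $x$-axis. Infinitely many such pairs of lines, with $d_j\uparrow d_\infty<\infty$ and large masses, would make $u$ infinite beyond $y=d_\infty$. Of course $f$ would then fail to be locally integrable. We repair this by cutting out of the $j$-th pair a hole $\{|x|<L_j\}$, where $L_j\to\infty$. We call such a pair of thickened lines with holes a \emph{screen}.

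The main step is Proposition \ref{key}. Suppose that a sublevel set of $u$ is wider along the $x$-axis than the hole of a screen. Then $u$ is large just beyond the screen, and a higher sublevel set is much wider. The estimate is independent of the values of $f$ beyond the screen. So we can arrange that the new width exceeds the next hole, and repeat. The solution never fits through the holes, and it blows up on a bounded segment. One sequence of screens excludes all solutions obeying a given normalization near the origin. Countably many sequences, placed farther and farther away, exclude all solutions.

\begin{rmk}
Lemma \ref{dual}(i) below is Aleksandrov's cone estimate written for $\us$. Playing one steep slope against the mass of a section, as in Lemma \ref{trace}, is the mechanism of Caffarelli's localization theorem \cite{Caf1}. The existence part of Theorem \ref{th2} is an elementary variant of the exhaustion argument of \cite{CW96} and may be known to experts. We do not address whether a polynomial upper bound for $f$, without the doubling condition, suffices for existence.
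\end{rmk}

\subsection{Outline}
Section \ref{pre} fixes notation and recalls the Gauss map and the Legendre transform. Section \ref{gm} contains the estimates for the Gauss map image of a sublevel set. Screens are defined in Section \ref{cb}, where Proposition \ref{key} is proved, and they are assembled into sequences in Section \ref{cs}. The main results are proved in Section \ref{pf}.

\section{Preliminaries}\label{pre}

We write points and slopes as
\[z=(x,y,t),\quad p=(\xi,\eta,\zeta)\ \in\ \R\times\R\times\R^{n-2},\]
and we put $\Pi=\{t=0\}$. When $n=2$ the variables $t,\zeta$ are absent, $|t|=0$ and $\Pi=\R^2$. We call $(\xi,\eta)$ the planar part of $p$. The open ball of radius $r$ about the origin is $B_r$. The letters $C$ and $c$ stand for positive constants depending only on $n$.

\subsection{Convex graphs in $\R^{n+1}$}\label{cg}
For a convex function $u$, the set function $\mu_u$ is a Borel measure, and it equals $\det D^2u\,dz$ if $u\in C^2$. The following standard facts (see \cite{Fig}) are needed only for Theorem \ref{th2}.

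\begin{enumerate}
\item For a finite Borel measure $\mu$ on $B_R$, there is a unique convex $u\in C(\bar B_R)$ with $\mu_u=\mu$ and $u=0$ on $\p B_R$.
\item Locally uniform convergence of convex functions implies weak convergence of their Monge--Amp\`ere measures.
\item Let $\mu_u=f\,dz$ with $f$ smooth and positive. If the set where $u$ agrees with a supporting affine function has more than one point, then it has no extreme point in the interior of the domain \cite{Caf1}. If $u$ is strictly convex, then it is smooth \cite{Caf2}.
\end{enumerate}

A nonempty closed convex set without extreme points contains a line, and $\mu_u=0$ if $u$ is affine on a line. So by (3), entire solutions of \eqref{MA} are smooth when $f$ is smooth and positive.

\subsection{The Gauss map}\label{gg}
Let $\M\subset\R^{n+1}$ be a $C^2$ hypersurface with positive principal curvatures whose outer normal $\nu$ is a diffeomorphism onto $\dS^n_-$. For $z\in\R^n$ let $Y(z)\in\M$ be the point with normal
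\be\label{nu}
\nu=\frac{(z,-1)}{\sqrt{1+|z|^2}},
\ee
and put $u(z)=Y(z)\cdot(z,-1)$. Since $dY\cdot(z,-1)=0$, we have $Du=(Y_1,\dots,Y_n)$, so $u\in C^2(\R^n)$. Locally $\M$ is the graph of a function $v$ with $D^2v>0$ and $Dv(Du(z))=z$. Therefore $D^2u=(D^2v)^{-1}>0$, so $u$ is convex on $\R^n$. The Gauss curvature $K$ of $\M$ is $(1+|Dv|^2)^{-(n+2)/2}\det D^2v$, which gives
\be\label{gauss}
\det D^2u=\frac{1}{(1+|z|^2)^{\frac{n+2}2}K(\nu)}.
\ee

\subsection{Legendre transform}\label{lt}
For a convex function $u:\R^n\to\R$ let
\[\us(p)=\sup_{z\in\R^n}\big(p\cdot z-u(z)\big).\]
If $p\in\p u(z)$, then $\us(p)=p\cdot z-u(z)$. Given $N\geq1$, we say that $u$ is \emph{$N$-normalized} if
\be\label{norm}
u\geq0\ \text{ on }\R^n,\qquad u\leq N\ \text{ on }\bar B_1,\qquad \us\leq N\ \text{ on }\bar B_{1/N}.
\ee
This property persists when $N$ is increased. It implies
\be\label{coer}
u(z)\geq\frac{|z|}{N}-N.
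\ee

\begin{lemm}\label{nlem}
If $u:\R^n\to\R$ is convex and $\mu_u\neq0$, then after subtracting an affine function $u$ is $N$-normalized for some $N$.
\end{lemm}
\begin{proof}
The convex set $\{\us<\infty\}$ contains $\p u(\R^n)$, which has positive measure. Hence it has an interior point $p_0$. The function $u-p_0\cdot z+\us(p_0)$ is nonnegative. Its Legendre transform $\us(p+p_0)-\us(p_0)$ is finite, and thus continuous, near $p=0$.
\end{proof}

\section{The Gauss map image of a sublevel set}\label{gm}

In this section $u$ is $N$-normalized. We consider the sublevel sets of $u$ and of $\us$,
\[S_h=\{z:u(z)\leq h\},\qquad G_h(z_0)=\{p:\us(p)-p\cdot z_0\leq h\}.\]
Both are closed and convex, and $S_h$ is compact by \eqref{coer}. For $h\geq N$ we have $\bar B_1\subset S_h$. For such $h$ we define the \emph{width} $w(h)$ to be the length of the interval in which $S_h$ meets the $x$-axis. It is nondecreasing in $h$, and $w(h)\geq2$.

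\begin{lemm}\label{dual}
Let $h\geq N$.

(i) If $p\in G_h(z_0)$, then $p/2\in\p u(z)$ for some $z\in S_{h+2u(z_0)}$. In particular,
\[|G_h(z_0)|\leq2^n\mu_u(S_{h+2u(z_0)}).\]

(ii) If $z_0\in S_h$, then $\bar B_{1/N}\subset G_{3h}(z_0)$.

(iii) If $z_0\in S_h$ and $p\in\p u(z_0)$, then $|p|\leq CN^{n-1}\mu_u(S_{5h})$.
\end{lemm}
\begin{proof}
(i) We have $u(z)\geq p\cdot(z-z_0)-h$ for all $z$, so
\[u(z)-\tfrac12p\cdot(z-z_0)\geq\tfrac12\big(u(z)-h\big).\]
By \eqref{coer} the left side attains its minimum at some $z$, and $p/2\in\p u(z)$. The minimum is at most $u(z_0)$, hence $u(z)\leq h+2u(z_0)$.

(ii) By \eqref{coer}, $|z_0|\leq N(h+N)\leq2Nh$. So for $|q|\leq1/N$ we get $\us(q)-q\cdot z_0\leq N+2h\leq3h$.

(iii) Since $\us(p)-p\cdot z_0=-u(z_0)\leq0$, the convex set $G_{3h}(z_0)$ contains $p$ as well as $\bar B_{1/N}$. Its volume is therefore at least $cN^{1-n}|p|$. Now apply (i).
\end{proof}

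The next two lemmas relate $S_h$ to its slice by the plane $\Pi$.

\begin{lemm}\label{proj}
Let $h\geq N$. If $(x,y,t)\in S_h$, then $(x,y,0)/(1+|t|)\in S_h$. If $(x,y,0)\in S_h$, then $|x|\leq(1+|y|)\,w(h)$.
\end{lemm}
\begin{proof}
For $t\neq0$, the point $(x,y,0)/(1+|t|)$ is a convex combination of $(x,y,t)$ and $(0,0,-t/|t|)\in\bar B_1$. In the same way $(x,y,0)\in S_h$ implies $(x,0,0)/(1+|y|)\in S_h$. Since $0\in S_h$, the second assertion follows.
\end{proof}

\begin{lemm}\label{lift}
Let $h\geq2N$ and suppose $S_h\cap\Pi\subset B_{2N}$. Then every $\bar p\in\R^2$ with $|\bar p|\leq\frac h{4N}$ is the planar part of a slope $p$ such that $|p|\leq h$ and $p\in G_h(z_0)$ for all $z_0\in\Pi\cap B_{2N}$.
\end{lemm}
\begin{proof}
We have $u>h$ on $\Pi\cap\p B_{2N}$ and $0\leq u(0)\leq h/2$. By convexity, $u(z)\geq\frac h{4N}|z|$ on $\Pi\setminus B_{2N}$. Together with $u\geq0$ this gives
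\[u(z)\geq\bar p\cdot(x,y)-\tfrac h2\quad\text{on }\Pi.\]
By the Hahn--Banach theorem, an affine minorant of a finite convex function on a subspace extends to an affine minorant on the whole space. So there is $p$ with planar part $\bar p$ and $u\geq p\cdot z-h/2$ on $\R^n$, that is, $\us(p)\leq h/2$. Evaluating on $\bar B_1$ gives $|p|\leq N+h/2\leq h$. Finally, $|p\cdot z_0|\leq2N|\bar p|\leq h/2$ for $z_0\in\Pi\cap B_{2N}$.
\end{proof}

\section{The construction of screens}\label{cb}

\subsection{Screens}
We fix the exponents
\[a=n+9,\qquad b=n(a+1)+3,\qquad\gamma=n(b+n+2).\]
We also fix a radial function $\phi\in C_c^\infty(\R^{n-1})$, supported in the unit ball, with $\phi\geq0$ and $\int\phi=1$. Finally we fix an even function $\chi\in C^\infty(\R)$ with $0\leq\chi\leq1$, which vanishes on $[-\frac12,\frac12]$ and equals $1$ outside $(-1,1)$.

Throughout this section $N\geq N_*$, where $N_*=N_*(n)$ is large. Let $d,\delta,X,X'$ satisfy
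\be\label{par}
d\geq1,\quad0<\delta\leq1,\quad2\leq X\leq X',\quad\frac d\delta\leq N,\quad R:=(d+2)X'\leq N.
\ee
We set
\[h_1=N^{n+4},\quad H=N^a=N^5h_1,\quad\rho=N^b,\quad\e=N^{-b-n-2},\quad L=\frac{\delta X}{32d},\]
and note that $\frac1{16N}\leq L\leq\frac X{32}$. The \emph{screen} with parameters $(N,d,\delta,X,X')$ is the smooth function
\be\label{screen}
g(z)=\rho\,\chi\Big(\frac xL\Big)\,\e^{1-n}\left[\phi\Big(\frac{y-d}\e,\frac t\e\Big)+\phi\Big(\frac{y+d}\e,\frac t\e\Big)\right].
\ee
It is even in each coordinate, vanishes for $|x|\leq L/2$, and satisfies $0\leq g\leq N^\gamma$. It is supported in $\T=\T_+\cup\T_-$, where $\T_\pm=\{|(y\mp d,t)|\leq\e\}$. For an interval $I$ put $\T_\pm(I)=\T_\pm\cap\{x\in I\}$. Then
\be\label{mass}
\rho\,(|I|-2L)\leq\int_{\T_\pm(I)}g\leq\rho\,|I|.
\ee
The estimates below will see $f$ only through the inequality $f\geq g$ and through its integral over
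\be\label{Q}
Q=\big\{|x|\leq R(1+|t|),\ \ |y|\leq(d+\delta)(1+|t|)\big\}.
\ee

\begin{prop}\label{key}
Let $f$ be continuous, with $f\geq g$ and $\int_Q(f-g)\leq N$. Let $u$ be $N$-normalized, with
\[N^{-1}f\,dz\leq\mu_u\leq Nf\,dz\qquad\text{and}\qquad w(N)\geq X.\]
Then
\[u(0,d+\delta,0)>N^a\qquad\text{and}\qquad w(N^a)\geq X'.\]
\end{prop}

The hypotheses of Proposition \ref{key} are in force for the rest of this section.

\subsection{$C^0$ estimates across the screen}
The first conclusion of the proposition is contained in the following lemma.

\begin{lemm}\label{c0}
$S_H\cap\Pi\subset\{|y|<d+\delta\}$.
\end{lemm}
\begin{proof}
Suppose not. Since $0\in S_H$, there is a point $z_0=(x_0,\pm(d+\delta),0)\in S_H$. We treat the plus sign, the other case being symmetric. Let $J$ be the intersection of $S_N$ with the $x$-axis, and let
\[\theta=\frac\delta{d+\delta}\geq\frac\delta{2d}\geq\frac1{2N}.\]
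By convexity,
\[(1-\theta)z_0+\tfrac\theta2J+\tfrac\theta2\bar B_1\subset S_H.\]
The segment $(1-\theta)z_0+\frac\theta2J$ has the form $I\times\{(d,0)\}$, with $|I|\geq\theta X/2\geq8L$. As $\theta/2-\e\geq\frac1{8N}$, each point of $\T_+(I)$ is the center of a ball of radius $\frac1{8N}$ on which $0\leq u\leq H$. Hence $\p u(\T_+(I))\subset\bar B_{8NH}$. By \eqref{mass},
\[\tfrac38N^{b-2}\leq N^{-1}\rho\cdot6L\leq\mu_u(\T_+(I))\leq C(NH)^n=CN^{b-3}.\]
This is false for $N\geq N_*$.
\end{proof}

\subsection{Local $C^1$ estimates}
We prove the second conclusion by contradiction. From now on, assume that
\be\label{contra}
w(H)<X'.
\ee
By Lemmas \ref{c0} and \ref{proj},
\be\label{loc}
S_H\cap\Pi\subset\{|x|\leq R,\ |y|<d+\delta\}\cap\Pi\subset B_{2N},\qquad S_H\subset Q.
\ee
In particular, Lemma \ref{lift} applies for $2N\leq h\leq H$. On $Q\cap\T$ we have $|x|\leq2R\leq2N$, so $\int_Qg\leq8N\rho$. Therefore
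\be\label{masses}
\mu_u(S_H\setminus\T)\leq N^2,\qquad\mu_u(S_H)\leq9N^2\rho.
\ee

\begin{lemm}\label{c1}
Every $p\in\p u(S_{H/5})$ satisfies $|p|\leq1/\e$. Every point within distance $2\e$ of $S_{h_1}$ belongs to $S_{2h_1}$.
\end{lemm}
\begin{proof}
Lemma \ref{dual}(iii) and \eqref{masses} give $|p|\leq CN^{n+1}\rho\leq N^{n+2}\rho=1/\e$. So $u$ is Lipschitz with constant $1/\e$ on the convex set $S_{H/5}$. Since $h_1+2<H/5$, along a segment of length $2\e$ starting in $S_{h_1}$ the function $u$ cannot exceed $h_1+2\leq2h_1$.
\end{proof}

\subsection{Estimates along the screen}
Let $I_\pm$ be the projection of $S_{h_1}\cap\T_\pm$ to the $x$-axis. Each is a compact interval, possibly empty, contained in $[-2N,2N]$.

\begin{lemm}\label{trace}
$|I_\pm|\leq X/4$.
\end{lemm}
\begin{proof}
Suppose that $\ell:=|I_+|>X/4\geq\frac12$; the argument for $I_-$ is the same. By Lemma \ref{c1}, $\T_+(I_+)\subset S_{2h_1}$. Let $I'$ be the interval concentric with $I_+$ of length $\ell/2$. Put $E=\T_+(I')$, and let $z_0\in\Pi$ be the center of $E$. By \eqref{loc}, $z_0\in B_{2N}$. By \eqref{mass},
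\be\label{vol}
|\p u(E)|\geq N^{-1}\rho\Big(\frac X8-\frac X{16}\Big)\geq\frac\rho{8N}.
\ee

Let $z\in E$ and $p=(\xi,\eta,\zeta)\in\p u(z)$. The points $z\pm(\ell/4,0,0)$ lie in $S_{2h_1}$ and $u(z)\geq0$, so
\[|\xi|\,\frac\ell4\leq2h_1,\qquad\text{and thus}\quad|\xi|\leq16h_1.\]
Using Lemma \ref{c1} we also get
\[\us(p)-p\cdot z_0=p\cdot(z-z_0)-u(z)\leq|\xi|\frac\ell4+|p|\,\e\leq2h_1+1\leq\frac H2.\]
Hence the compact set $\p u(E)$ lies in $G_{H/2}(z_0)\cap\{|\xi|\leq16h_1\}$. By \eqref{vol} and Fubini's theorem, its slice by some hyperplane $\{\xi=\xi_0\}$ with $|\xi_0|\leq16h_1$ has $(n-1)$-dimensional measure at least $\rho/(256Nh_1)$.

By Lemma \ref{lift} with $h=H/2$, the set $G_{H/2}(z_0)$ also contains a point with $\xi=\frac H{8N}$. This point is at distance at least $\frac H{16N}$ from the hyperplane. Since $G_{H/2}(z_0)$ is convex, it contains the cone with this vertex over the slice. Thus
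\[|G_{H/2}(z_0)|\geq\frac1n\cdot\frac H{16N}\cdot\frac\rho{256Nh_1}=cN^3\rho.\]
On the other hand $H/2+2u(z_0)\leq H$, so Lemma \ref{dual}(i) and \eqref{masses} give $|G_{H/2}(z_0)|\leq CN^2\rho$. This is impossible for $N\geq N_*$.
\end{proof}

\subsection{Proof of Proposition \ref{key}}
We now know that $S_{h_1}$ is narrow on both tubes, while it is wide on the $x$-axis. We show that this requires too much mass off the tubes.

Let $x_\pm$ be the midpoint of $I_\pm$, or $x_\pm=0$ if $I_\pm$ is empty. Put
\[\bar x=\frac{x_++x_-}2,\qquad\sigma=\frac{x_+-x_-}{2d}.\]
Then $x_\pm=\bar x\pm\sigma d$ and $|\sigma|\leq2N$. Since $w(N)\geq X$, there is a point $z_0=(x_0,0,0)\in S_N$ with $|x_0-\bar x|\geq X/2$. By \eqref{loc}, $|z_0|\leq N$. Let $\iota$ be the sign of $x_0-\bar x$, and let
\[h=\frac{h_1}2,\qquad s=\frac h{12N^2}=\frac{N^{n+2}}{24},\qquad\bar p=s\,\iota\,(1,-\sigma).\]
We have $|\bar p|\leq3Ns=\frac h{4N}$. By Lemma \ref{lift}, $\bar p$ is the planar part of some $p_1\in G_h(z_0)$ with $s\leq|p_1|\leq h$. By Lemma \ref{dual}(ii), $\bar B_{1/N}\subset G_{3N}(z_0)\subset G_h(z_0)$. So by convexity
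\[\mathcal C:=\Big\{\theta p_1+q:\ \tfrac14\leq\theta\leq\tfrac12,\ |q|\leq\tfrac1{2N}\Big\}\subset G_h(z_0),\]
and
\be\label{Cvol}
|\mathcal C|\geq cN^{1-n}s\geq cN^3.
\ee

Let $p=\theta p_1+q\in\mathcal C$. By Lemma \ref{dual}(i), $p/2\in\p u(z)$ for some $z\in S_{h+2N}\subset S_{h_1}$. In particular
\be\label{sub}
p\cdot(z_0-z)\leq2\big(u(z_0)-u(z)\big)\leq2N.
\ee
We claim that $z\notin\T$. Otherwise $z=(x,\pm d,0)+e$ with $|e|\leq\e$, and $|x-x_\pm|\leq X/8$ by Lemma \ref{trace}. Then
\[p_1\cdot(z_0-z)=s\,\iota\big[(x_0-\bar x)+(x_\pm-x)\big]-p_1\cdot e\geq\tfrac38sX-h\e\geq\tfrac34s-1.\]
Moreover $|z_0-z|\leq N+2N+d+1\leq4N$, so $q\cdot(z_0-z)\geq-2$. It follows that
\[p\cdot(z_0-z)\geq\tfrac14\big(\tfrac34s-1\big)-2>2N,\]
contrary to \eqref{sub}. This proves the claim.

Consequently $\frac12\mathcal C\subset\p u(S_H\setminus\T)$, and \eqref{masses} gives $|\mathcal C|\leq2^nN^2$. For $N\geq N_*$ this contradicts \eqref{Cvol}. Hence \eqref{contra} is false, and the proposition is proved.\qed

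\section{Construction of the sequence of screens}\label{cs}

We call a continuous function $f\geq0$ \emph{tame} if there are $A>0$ and an integer $m\geq1$ such that
\be\label{tame}
\int_{\{|x|,\,|y|\leq R(1+|t|)\}}f\leq AR^m\quad\text{for all }R\geq1.
\ee
Integrable functions are tame. So are functions of polynomial growth supported in $\{|t|\leq1\}$, which for $n=2$ includes the constants. Finite sums of tame functions are tame.

\begin{lemm}\label{wall}
Let $f_-$ be tame. There are $m'$ and $D_*$ such that for each $D\geq D_*$ there is a function $W\in C^\infty(\R^n)$, even in each coordinate, with the following properties.

(i) $0\leq W\leq|z|^{m'}$, and $W$ is supported in $\{D-1\leq|y|\leq D+2,\ |t|\leq1\}$.

(ii) Let $f=f_-+W+f_+$, where $f_+\geq0$ is continuous and supported in $\{|y|\geq3D,\ |t|\leq1\}$. Then no $D$-normalized convex function $u:\R^n\to\R$ satisfies $D^{-1}f\,dz\leq\mu_u\leq Df\,dz$.
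\end{lemm}
\begin{proof}
Let $A,m$ be the constants of $f_-$ in \eqref{tame}, and put $k=2b$. We take $D\geq\max\{512,N_*\}$, and large in terms of $A$. For $j\geq0$ define
\[d_j=D+1-2^{-j},\qquad\delta_j=2^{-j-2},\qquad N_j=D^{16mk^j},\]
\[X_0=2,\qquad X_{j+1}=D^{2k^j}.\]
Then
\be\label{Rj}
R_j:=(d_j+2)X_{j+1}\leq D^{4k^j}=N_j^{\frac1{4m}},\qquad\frac{d_j}{\delta_j}\leq(D+1)2^{j+2}\leq N_j.
\ee
So $(N_j,d_j,\delta_j,X_j,X_{j+1})$ satisfies \eqref{par}. Let $g_j$ be the corresponding screen, and let $\rho_j,\e_j,L_j,Q_j$ be the associated quantities from Section \ref{cb}. By \eqref{Rj},
\be\label{eps}
2d_j\e_j\leq2\delta_jN_j\e_j<\delta_j.
\ee
Since $d_{j+1}-d_j=2\delta_j$, the $g_j$ have disjoint supports. We set
\[W=\sum_{j\geq0}g_j.\]

\textbf{Step 1.} We verify smoothness and (i). For $j\geq2$ we have $256(D+1)2^j\leq D^{j+2}\leq D^{k^{j-1}}$, and so
\[\frac{L_j}2\geq\frac{D^{2k^{j-1}}}{256(D+1)2^j}\geq D^{k^{j-1}}.\]
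Since $g_j$ vanishes for $|x|\leq L_j/2$, the sum is locally finite and $W$ is smooth. The same inequality shows that $N_j\leq|z|^{16mk}$ on the support of $g_j$ when $j\geq2$. For $j\leq1$ we have there $|z|\geq D-1$, so $N_j\leq D^{16mk}\leq|z|^{32mk}$. As $g_j\leq N_j^\gamma$, property (i) holds with $m'=32mk\gamma$, which does not depend on $D$.

\textbf{Step 2.} Let $f$ be as in (ii). We show that
\be\label{hyp}
\int_{Q_j}(f-g_j)\leq N_j\quad\text{for every }j\geq0.
\ee
On $Q_j\cap\{|t|\leq1\}$ we have $|y|\leq2(D+1)<3D$, so $f_+$ vanishes on $Q_j$.

Let $l>j$. Then $d_l-(d_j+\delta_j)\geq\delta_j\geq\delta_l$, while $\e_l(1+d_j+\delta_j)\leq2d_l\e_l<\delta_l$ by \eqref{eps}. Hence on the support of $g_l$,
\[|y|\geq d_l-\e_l>(d_j+\delta_j)(1+\e_l)\geq(d_j+\delta_j)(1+|t|).\]
So $g_l$ also vanishes on $Q_j$.

For $l<j$, \eqref{mass} gives $\int_{Q_j}g_l\leq8R_j\rho_l$. Moreover, for $j\geq1$,
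\[\sum_{l<j}\rho_l\leq2N_{j-1}^b=2N_j^{1/2}.\]
Finally $\int_{Q_j}f_-\leq AR_j^m$, because $d_j+\delta_j\leq R_j$. By \eqref{Rj}, the left side of \eqref{hyp} is at most $AN_j^{1/4}+16N_j^{3/4}$. This is at most $N_j$ when $D$ is large.

\textbf{Step 3.} Suppose that $u$ is $D$-normalized and $D^{-1}f\,dz\leq\mu_u\leq Df\,dz$. Both properties then hold with $N_j$ in place of $D$, for every $j$. We have $w(N_0)\geq2=X_0$. If $w(N_j)\geq X_j$, then \eqref{hyp} allows us to apply Proposition \ref{key} to the screen $g_j$. Since $N_{j+1}=N_j^k\geq N_j^a$, we obtain
\[u(0,d_j+\delta_j,0)>N_j^a,\qquad w(N_{j+1})\geq X_{j+1}.\]
By induction these inequalities hold for all $j$. But $d_j+\delta_j<D+1$ and $N_j\to\infty$. So the continuous function $u$ is unbounded on a compact segment, which is absurd. This proves (ii).
\end{proof}

\section{Nonexistence and existence of entire solutions}\label{pf}

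\subsection{Proof of Theorem \ref{th1}}
Since $\inf\omega>0$, we may choose a small $c_0>0$ such that $f_0=c_0e^{-|z|^2}$ satisfies $f_0\leq\frac12\omega(|z|)$. If $n=2$ and $\omega\geq2$, we take $f_0\equiv1$ instead. In both cases $f_0$ is tame.

We define $D_i$ and $W_i$, $i\geq1$, by induction, starting from $D_0=2$. Suppose that $W_1,\dots,W_{i-1}$ have been chosen. By Lemma \ref{wall}(i), the function
\[f_-=f_0+W_1+\dots+W_{i-1}\]
is tame. Let $m'$ and $D_*$ be given by Lemma \ref{wall} for this $f_-$. Choose $D_i\geq\max\{D_*,3D_{i-1}+1\}$ so large that
\[r^{m'}\leq\tfrac12\omega(r)\quad\text{for }r\geq D_i-1.\]
Let $W_i$ be the function of Lemma \ref{wall} with $D=D_i$. We put
\[f=f_0+\sum_{i\geq1}W_i.\]
The $W_i$ have disjoint supports, which leave every compact set. So $f$ is smooth and even in each coordinate, and $f_0\leq f\leq\omega(|z|)$.

Suppose that a convex function $u:\R^n\to\R$ satisfies \eqref{comp}. Subtracting an affine function does not change $\mu_u$, so by Lemma \ref{nlem} we may assume that $u$ is $N$-normalized for some $N$. Choose $i$ with $D_i\geq\max\{N,\Theta\}$. The function $f_+=\sum_{l>i}W_l$ is supported in $\{|y|\geq3D_i,\ |t|\leq1\}$. Thus $u$ contradicts Lemma \ref{wall}(ii) for $W_i$.\qed

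\subsection{Proof of Corollary \ref{cor1}}
Take $f$ from Theorem \ref{th1}. With $\nu$ and $z$ related by \eqref{nu}, define
\[K(\nu)=(1+|z|^2)^{-\frac{n+2}2}f(z)^{-1}.\]
By Subsection \ref{gg} and \eqref{gauss}, a hypersurface as in the corollary would give an entire solution of \eqref{MA}.\qed

\subsection{Special case: $f$ is invariant under an irreducible group}
We prove Theorem \ref{th2}. Since $f$ is continuous, we may replace $\Gamma$ by its closure and assume that it is compact.

Let $p$ and $e$ be unit vectors. The function $O\mapsto Op\cdot e$ on $\Gamma$ has mean zero for the Haar measure, because $\Gamma$ fixes no nonzero vector. It is not identically zero, because the orbit of $p$ spans $\R^n$. So its maximum is positive. By compactness there is $\beta\in(0,1]$ such that
\be\label{orbit}
\max_{O\in\Gamma}Op\cdot z\geq\beta|p||z|\quad\text{for all }p,z\in\R^n.
\ee

Let $u_R$ be the solution of $\mu_u=f\,dz$ in $B_R$ with zero boundary values. It is $\Gamma$-invariant by uniqueness. Averaging over $\Gamma$ and using convexity, we see that its minimum is attained at the origin. We subtract a constant so that $u_R\geq u_R(0)=0$.

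Fix $r>0$, put $r'=3r/\beta$, and let $R>r'$. If $z_0\in B_r$ and $p\in\p u_R(z_0)$, then $u_R(z)\geq p\cdot z-r|p|$. By invariance and \eqref{orbit},
\[u_R(z)\geq|p|\,(\beta|z|-r).\]
In particular $u_R\geq2r|p|$ on $\p B_{r'}$. Hence for $|q|<\frac23\beta|p|$ the minimum of $u_R-q\cdot z$ over $\bar B_{r'}$ is attained in the interior, that is, $q\in\p u_R(B_{r'})$. Therefore
\[|p|^n\leq C\beta^{-n}\int_{B_{r'}}f.\]
This bound is independent of $R$. So a subsequence of the $u_R$ converges locally uniformly on $\R^n$. By Subsection \ref{cg}, the limit is a smooth entire solution of \eqref{MA}.

Finally, a reducible subgroup of $O(2)$ preserves two orthogonal lines. After a rotation it is contained in the group generated by the two coordinate reflections. The function $f$ of Theorem \ref{th1} is invariant under this group and admits no entire solution. This completes the proof of Theorem \ref{th2}.\qed

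\begin{thebibliography}{99}

\bibitem{Bak} I. J. Bakelman, \emph{Convex analysis and nonlinear geometric elliptic equations}, Springer, Berlin, 1994.

\bibitem{BXZ} J. Bao, J. Xiong and Z. Zhou, \emph{Existence of entire solutions of Monge--Amp\`ere equations with prescribed asymptotic behavior}, Calc. Var. Partial Differential Equations 58 (2019).

\bibitem{Caf1} L. A. Caffarelli, \emph{A localization property of viscosity solutions to the Monge--Amp\`ere equation and their strict convexity}, Ann. of Math. 131 (1990), 129--134.

\bibitem{Caf2} L. A. Caffarelli, \emph{Interior $W^{2,p}$ estimates for solutions of the Monge--Amp\`ere equation}, Ann. of Math. 131 (1990), 135--150.

\bibitem{CL03} L. A. Caffarelli and Y. Y. Li, \emph{An extension to a theorem of J\"orgens, Calabi, and Pogorelov}, Comm. Pure Appl. Math. 56 (2003), 549--583.

\bibitem{CL04} L. A. Caffarelli and Y. Y. Li, \emph{A Liouville theorem for solutions of the Monge--Amp\`ere equation with periodic data}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 21 (2004), 97--120.

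\bibitem{Cal} E. Calabi, \emph{Improper affine hyperspheres of convex type and a generalization of a theorem by K. J\"orgens}, Michigan Math. J. 5 (1958), 105--126.

\bibitem{CW95} K.-S. Chou and X.-J. Wang, \emph{Minkowski problems for complete noncompact convex hypersurfaces}, Topol. Methods Nonlinear Anal. 6 (1995), 151--162.

\bibitem{CW96} K.-S. Chou and X.-J. Wang, \emph{Entire solutions of the Monge--Amp\`ere equation}, Comm. Pure Appl. Math. 49 (1996), 529--539.

\bibitem{Fig} A. Figalli, \emph{The Monge--Amp\`ere equation and its applications}, European Mathematical Society, Z\"urich, 2017.

\bibitem{JW} H. Jian and X.-J. Wang, \emph{Existence of entire solutions to the Monge--Amp\`ere equation}, Amer. J. Math. 136 (2014), 1093--1106.

\bibitem{J} K. J\"orgens, \emph{\"Uber die L\"osungen der Differentialgleichung $rt-s^2=1$}, Math. Ann. 127 (1954), 130--134.

\bibitem{Li} A.-M. Li, \emph{Spacelike hypersurfaces with constant Gauss--Kronecker curvature in the Minkowski space}, Arch. Math. 64 (1995), 534--551.

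\bibitem{Moo} C. Mooney, \emph{Bernstein theorems for nonlinear geometric PDEs}, arXiv:2407.11903.

\bibitem{P72} A. V. Pogorelov, \emph{On the improper convex affine hyperspheres}, Geom. Dedicata 1 (1972), 33--46.

\bibitem{P80} A. V. Pogorelov, \emph{An analogue of the Minkowski problem for infinite complete convex hypersurfaces}, Dokl. Akad. Nauk SSSR 250 (1980), 553--556.

\bibitem{WX} Z. Wang and L. Xiao, \emph{Entire spacelike hypersurfaces with constant $\sigma_k$ curvature in Minkowski space}, arXiv:2007.01495.

\bibitem{ZZ} X. Zhou and R. Zhu, \emph{Rigidity for convex entire solutions to the $k$-Hessian equation}, arXiv:2609.20445.

\end{thebibliography}

\end{document}
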